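\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\Pref}{P_{\mathrm{ref}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\VaR}{\mathrm{VaR}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An Extremal Types Theorem for Divergence Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanchet, He and Murthy showed that, under a von Mises condition, the worst-case tail over a R\'enyi neighborhood of order $\alpha>1$ lies in a maximum domain of attraction. We prove a limit theorem for the whole neighborhood. For every $\phi$-divergence and every reference distribution, we give necessary and sufficient conditions for the worst-case expectations of all continuous functions of the normalized maximum to converge, and we find all the limits. Each limit is a max-stable set of distributions whose envelope is an extreme value law. It follows that the theorem of Blanchet, He and Murthy holds without regularity assumptions, has a converse, and has a counterpart for the Kullback--Leibler divergence. We also identify the divergences that preserve each domain of attraction, and compute the exact asymptotics of worst-case expected shortfall.
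\end{abstract}

\maketitle

\section{Introduction}

Extreme value theory (EVT) justifies extrapolation by a limit theorem. Normalized maxima can converge only to a generalized extreme value (GEV) law $G_\xi$, and the domain of attraction $\cD(G_\xi)$ of each such law is known exactly. A distributionally robust analysis replaces the single model by all models within a given divergence of it. The aim of this paper is to prove the corresponding theorem for such a neighborhood: to list its possible limits, and to characterize attraction to each of them.

\subsection{Motivation and Earlier Work}
Let $\Pref$ be a reference model with distribution function $F$, and let $\cP$ be a neighborhood of it. The worst-case tail is
\begin{equation}\label{eq:env}
\bar F_*(x)=1-F_*(x):=\sup_{P\in\cP}P(x,\infty).
\end{equation}
Blanchet, He and Murthy \cite{BHM} initiated the study of $F_*$ in EVT. Their main theorem concerns R\'enyi neighborhoods of order $\alpha\in(1,\infty)$. If $F$ is twice differentiable with $F'>0$ near its right endpoint, and $((1-F)/F')'\to\gamma$ there, then $F_*\in\cD(G_\xi)$ with $\xi=\gamma\alpha/(\alpha-1)$. They also show that the Kullback--Leibler (KL) neighborhood of the Gumbel law gives $F_*\in\cD(G_1)$.

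The closest later work is that of Birghila, Aigner and Engelke \cite{BAE}. They find the first-order asymptotics of $\bar F_*$ for smooth, strictly convex, regularly varying divergence functions, and deduce worst-case tail indices for heavy-tailed references. In particular, their result removes the von Mises condition when $\gamma>0$. Deo \cite{Deo} obtains growth rates of worst-case tail risk measures, and Kruse, Schneider and Schweizer \cite{KSS} study which tails a neighborhood contains. Kuiper et al.\ \cite{Kuiper} take a different route and place a Wasserstein neighborhood around the limiting Poisson process.

These results leave two questions. First, exactly which divergences and reference models lead to an extreme value limit? Second, what is the limit of the neighborhood itself? The function $F_*$ is only an envelope, since each level $x$ has its own worst model. It does not determine the worst-case expected shortfall, or the worst-case probability that the maximum falls in an interval.

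\subsection{Limits of the Whole Neighborhood}
We study the set of all laws of the normalized maximum of $n$ independent samples from a model $P\in\cP$. In the classical theory, $G_\xi$ is the law of $(Y^{-\xi}-1)/\xi$, where $Y$ has constant hazard rate $1$. Theorem \ref{thm:main} shows that the robust limit has the same form, with the hazard rate of $Y$ ranging over a ball in $L^\alpha(dy/y)$ for some $\alpha\in[1,\infty]$. For $\alpha=1$ the ball consists of measures, and for $\alpha=\infty$ the hazard rate may also be bounded below. No other limits occur, whatever the divergence and the reference model.

Convergence forces the inverse of the divergence function to be regularly varying, with index $1/\alpha$. Thus the kind of regular variation assumed in \cite{BAE} is necessary. The theorem of \cite{BHM} is recovered by taking envelopes.

\subsection{Choice of Divergence and Consistency}
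For R\'enyi neighborhoods of order $\alpha\in(1,\infty]$ and arbitrary $F$, Corollary \ref{cor:renyi} states that
\[
F_*\in\cD(G_\xi)\quad\Longleftrightarrow\quad F\in\cD\big(G_{\xi(1-1/\alpha)}\big).
\]
For the KL divergence, the exact condition is the generalized Weibull tail limit studied by de Valk \cite{deValk}. Theorem \ref{thm:pres} determines all divergences for which attraction passes from $F$ to $F_*$. The class is strictly larger for the Gumbel domain than for the other two.

\subsection{Risk Measures and Outline}
Sections \ref{sec:gev} and \ref{sec:div} collect preliminaries, and Section \ref{sec:main} states the main results. Section \ref{sec:risk} applies them to value at risk and expected shortfall. The longer proofs are in Section \ref{sec:proofs}. Throughout, observations are real-valued and the radius of the neighborhood is fixed.

\section{Generalized extreme value distributions}\label{sec:gev}

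For a distribution function $F$, write $\bar F=1-F$, let $x_F$ be its right endpoint, and put $Q_F(u)=\inf\{x:\bar F(x)\le u\}$ for $0<u<1$. Let
\[
q_\xi(y)=\frac{y^{-\xi}-1}{\xi},\qquad q_0(y)=-\log y,
\]
extended continuously to a map from $[0,\infty]$ to $[-\infty,\infty]$. The GEV law $G_\xi$ is the law of $q_\xi(Y)$ for a standard exponential $Y$. We write $f\in\RV_\infty(\rho)$, respectively $f\in\RV_0(\rho)$, if $f(\lambda t)/f(t)\to\lambda^\rho$ for all $\lambda>0$ as $t\to\infty$, respectively $t\downarrow0$.

We use the following classical facts; see \cite[Chapter 1 and Appendix B]{dHF}.
\begin{itemize}
\item[(F1)] Any nondegenerate weak limit of $F^n(a_nx+b_n)$ is some $G_\xi$, after a fixed affine change of the constants $a_n>0$, $b_n$. We then write $F\in\cD(G_\xi)$. Convergence to $G_\xi$ is equivalent to $n\bar F(a_nx+b_n)\to-\log G_\xi(x)$ for all $x$, and also to $(Q_F(y/n)-b_n)/a_n\to q_\xi(y)$ for all $y>0$.
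\item[(F2)] $F\in\cD(G_\xi)$ if and only if $(Q_F(yu)-Q_F(u))/a(u)\to q_\xi(y)$ as $u\downarrow0$, for all $y>0$ and some positive function $a$. Distributions with asymptotically proportional tails lie in the same domains.
\item[(F3)] Let $F\in\cD(G_\xi)$. If $x_F=\infty$, then $\xi\ge0$ and $Q_F\in\RV_0(-\xi)$. If $x_F<\infty$, then $\xi\le0$ and $x_F-Q_F\in\RV_0(-\xi)$. If $\xi>0$, then $a_n\to\infty$, $b_n/a_n\to1/\xi$, and $n\bar F(xQ_F(1/n))\to x^{-1/\xi}$ for $x>0$.
\end{itemize}
All these limits are locally uniform, because the functions are monotone and the limits continuous. We also use that the inverse of an increasing function in $\RV_0(\rho)$, $\rho>0$, is in $\RV_0(1/\rho)$.

\section{Divergence neighborhoods}\label{sec:div}

\subsection{Divergence measures}
A \emph{divergence function} is a convex, lower semicontinuous $\phi:[0,\infty)\to[0,\infty]$ that vanishes at $1$ and is finite near $1$. Nonnegativity is only a normalization, obtained by subtracting a supporting line at $1$. For $\delta>0$, set
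\[
\cP=\Big\{P\ll\Pref:\ \int\phi\Big(\frac{dP}{d\Pref}\Big)\,d\Pref\le\delta\Big\},
\]
and define $F_*$ by \eqref{eq:env}. We write $Q=Q_F$.

Up to a change of radius, the R\'enyi neighborhood of order $\alpha\in(0,\infty)\setminus\{1\}$ corresponds to $\phi(z)=(z^\alpha-1-\alpha(z-1))/(\alpha-1)$. Order $1$ is the KL divergence, with $\phi(z)=z\log z-z+1$. Order $\infty$ corresponds to $\phi=0$ on $[0,e^\delta]$ and $\phi=\infty$ elsewhere.

Call $\phi$ \emph{superlinear} if $\phi(z)/z\to\infty$ as $z\to\infty$. In that case define
\begin{equation}\label{eq:H}
\psi(t)=\sup\{z\ge1:\phi(z)\le t\},\qquad H(u)=u\,\psi(\delta/u),\qquad w=H^{-1}.
\end{equation}
The function $\psi$ is finite, nondecreasing and concave on $[0,\infty)$, with $\psi\ge1$ and $\psi(t)=o(t)$. For $z\ge1$, the inequalities $\phi(z)\le t$ and $z\le\psi(t)$ are equivalent. With $H(0)=0$, the function $H$ is therefore a concave increasing bijection of $[0,\infty)$, and $w$ is convex.

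Let $z_-<1<z_+\le\infty$ be the endpoints of the interval on which $\phi$ is finite, and put $c=z_-/z_+\in[0,1)$. Then $H(u)/u\to z_+$ as $u\downarrow0$. For R\'enyi neighborhoods, $c=0$.

\subsection{Worst-case probabilities}
The asymptotic relation in part (c) below is \cite[Proposition 3.3]{BAE} for the divergences considered there. It needs no regularity.

\begin{lemma}\label{lem:basic}
Let $A$ be a Borel set with $u=\Pref(A)>0$. Parts \textup{(a)--(c)} assume that $\phi$ is superlinear.
\begin{itemize}
\item[(a)] If $L\ge0$ and $\int_A\phi(L)\,d\Pref\le\lambda\delta$, then $\int_AL\,d\Pref\le u\psi(\lambda\delta/u)$. In particular, $P(A)\le H(u)$ for all $P\in\cP$.
\item[(b)] For each $\eps\in(0,1)$ there is $u_\eps>0$ with the following property. If $u\le u_\eps$ and $L\ge0$ is defined on $A$ with $\int_A\phi(L)\,d\Pref\le(1-\eps)\delta$, then $L$ extends by a constant to the density of a member of $\cP$.
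\item[(c)] $\sup_{P\in\cP}P(A)\sim H(u)$ as $u\downarrow0$, uniformly in $A$.
\item[(d)] If $\phi$ is not superlinear, then $F_*^n(a_nx+b_n)$ has no nondegenerate limit for any $a_n,b_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Jensen's inequality. In (b), the required constant is $(1-\int_AL\,d\Pref)/(1-u)$. By (a), it tends to $1$ uniformly as $u\downarrow0$, and $\phi$ is continuous at $1$. For (c), apply (b) to $L=\psi((1-\eps)\delta/u)\ge(1-\eps)\psi(\delta/u)$.

In (d), we have $\phi(z)\le C(z-1)$ for $z\ge1$ and some $C<\infty$. The mixture $(1-\eps)\Pref+\eps\Pref(\cdot\mid A)$ has divergence at most $\phi(1-\eps)+C\eps$, which is at most $\delta$ for some $\eps>0$ independent of $A$. Hence $\bar F_*(x)$ is either $0$ or at least $\eps$. Every limit of $F_*^n(a_nx+b_n)$ then takes only the values $0$ and $1$.
\end{proof}

For superlinear $\phi$, the function $\bar F_*$ is nonincreasing and lower semicontinuous, and $\bar F\le\bar F_*\le H(\bar F)$. So $F_*$ is a distribution function with right endpoint $x_F$. By Lemma \ref{lem:basic}(c), for any sequence $x_n$, the sequences $n\bar F_*(x_n)$ and $nH(\bar F(x_n))$ have the same limit points. Thus:
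\begin{equation}\label{eq:equiv}
\parbox{0.85\textwidth}{$F_*$ has the same domain of attraction and norming constants as the law with tail $\min\{1,H(\bar F)\}$, whose upper quantile function is $Q\circ w$.}
\end{equation}

\section{Asymptotic analysis of robust maxima}\label{sec:main}

Let $X_1,X_2,\dots$ be independent with common law $P\in\cP$. For constants $a_n>0$ and $b_n$ that do not depend on $P$, put
\[
Z_n=\frac{\max(X_1,\dots,X_n)-b_n}{a_n},\qquad \mathcal E_n(f)=\sup_{P\in\cP}E_P f(Z_n).
\]
Let $\cK_n$ be the set of laws of $Z_n$ as $P$ ranges over $\cP$. We regard it as a subset of the space of probability measures on $[-\infty,\infty]$, which is a compact metric space under weak convergence. Convergence of $\mathcal E_n(f)$ for all continuous $f$ is convergence in distribution under a sublinear expectation, in the sense of Peng \cite{Peng}.

The envelope of $\cK_n$ is $\inf_{P\in\cP}P(Z_n\le x)=F_*^n(a_nx+b_n)$. If $\cK_n$ converges in Hausdorff distance, then $\mathcal E_n(f)$ converges for every $f\in C[-\infty,\infty]$. The latter implies that the envelopes converge weakly on $[-\infty,\infty]$, as one sees by placing a continuous function between the indicators of two half-lines. In both cases we call the limit \emph{nondegenerate} if the limiting envelope is a nondegenerate distribution function on $\mathbb R$. For a single model this is the classical requirement.

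We now define the limits. For $\alpha\in[1,\infty]$, let $p=\alpha/(\alpha-1)\in[1,\infty]$ be the conjugate exponent. Among the nondecreasing right-continuous functions $N$ on $[0,\infty)$ with $N(0)=0$, define
\begin{align*}
\cN_1&=\Big\{N:\ \int_0^\infty y^{-1}\,dN(y)\le1\Big\},\\
\cN_\alpha&=\big\{N\text{ absolutely continuous}:\ \|N'\|_{L^\alpha(dy/y)}\le p^{1/p}\big\},\qquad 1<\alpha\le\infty .
\end{align*}
Let $\cN_{\alpha,c}$ consist of those $N\in\cN_\alpha$ for which $N(y)-cy$ is nondecreasing. Given $N$, let $Y_N\in(0,\infty]$ satisfy $P(Y_N>y)=e^{-N(y)}$, and set
\[
\cK(\alpha,\xi,c)=\{\text{law of }q_\xi(Y_N):\ N\in\cN_{\alpha,c}\}.
\]

\begin{theorem}\label{thm:main}
Let $\phi$ be any divergence function, $\delta>0$, and $F$ any distribution function. The following are equivalent.
\begin{itemize}
\item[(i)] For some $a_n,b_n$, the values $\mathcal E_n(f)$ converge for every $f\in C[-\infty,\infty]$, with a nondegenerate limit.
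\item[(ii)] For some $a_n,b_n$, the sets $\cK_n$ converge in Hausdorff distance, with a nondegenerate limit.
\item[(iii)] $\phi$ is superlinear, $\psi\in\RV_\infty(1/\alpha)$ for some $\alpha\in[1,\infty]$, and for some $\xi\in\mathbb R$,
\begin{equation}\label{eq:cond}
\begin{cases}
F\in\cD(G_{\xi/p}) & \text{if }\alpha>1,\\
\text{the law with tail }\min\{1,\bar F\,\psi(1/\bar F)\}\text{ is in }\cD(G_\xi) & \text{if }\alpha=1.
\end{cases}
\end{equation}
\end{itemize}
In this case $F_*\in\cD(G_\xi)$, and $\cK_n\to\cK(\alpha,\xi,c)$ whenever $F_*^n(a_nx+b_n)\to G_\xi(x)$.
\end{theorem}

Neither condition (iii) nor the limit involves $\delta$, which affects only the norming constants. The parameter $c$ can be positive only if $\psi$ is bounded, and then $\alpha=\infty$.

\begin{corollary}\label{cor:renyi}
Let $\cP$ be a R\'enyi neighborhood of order $\alpha$ around an arbitrary $F$.
\begin{itemize}
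\item[(a)] If $1<\alpha\le\infty$, then $F_*\in\cD(G_\xi)$ if and only if $F\in\cD(G_{\xi(1-1/\alpha)})$.
\item[(b)] If $\alpha=1$, then $F_*\in\cD(G_\xi)$ if and only if $V(r)=Q(e^{-r})$ satisfies, for some positive function $A$ and all $\lambda>0$,
\begin{equation}\label{eq:GW}
\lim_{r\to\infty}\frac{V(\lambda r)-V(r)}{A(r)}=\frac{\lambda^\xi-1}{\xi}\qquad(\log\lambda\text{ if }\xi=0).
\end{equation}
\item[(c)] If $0<\alpha<1$, then $F_*$ is in no domain of attraction.
\end{itemize}
Whenever $F_*\in\cD(G_\xi)$, the whole neighborhood is attracted to $\cK(\alpha,\xi,0)$.
\end{corollary}

Table \ref{tab} summarizes these cases.

\begin{table}[ht]
\caption{R\'enyi neighborhoods attracted to a limit with index $\xi$.}\label{tab}
\begin{tabular}{c|c|c}
Order & Exact condition on $F$ & Constraint in the limit\\ \hline
$0<\alpha<1$ & never satisfied & --\\
$\alpha=1$ & \eqref{eq:GW} & $\int y^{-1}dN\le1$\\
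$1<\alpha<\infty$ & $F\in\cD(G_{\xi(1-1/\alpha)})$ & $\int (N')^\alpha y^{-1}dy\le p^{\alpha-1}$\\
$\alpha=\infty$ & $F\in\cD(G_\xi)$ & $N'\le1$
\end{tabular}
\end{table}

\begin{example}
Consider the KL divergence. Condition \eqref{eq:GW} gives $\xi=1$ for the Gumbel law, as in \cite{BHM}, and $\xi=1/2$ for the normal law. It gives $\xi=1$ for the Poisson and geometric laws, which are themselves in no domain of attraction. The tails $\exp(-x^k)$, $\exp(-e^x)$ and $\exp(-(1-x)^{-k})$ give $\xi=1/k$, $0$ and $-1/k$, so every real index occurs. Lognormal and Pareto references give no limit.
\end{example}

\begin{remark}
The limit sets have the following properties.
\begin{itemize}
\item[1)] They are max-stable as sets. Indeed, $\cN_{\alpha,c}$ is invariant under $N\mapsto tN(\cdot/t)$, so the $t$-th powers of the distribution functions in $\cK(\alpha,\xi,c)$ form an affine image of that set.
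\item[2)] The envelope $G_\xi$ corresponds to $N'\equiv1$, so it belongs to the set only if $\alpha=\infty$.
\item[3)] For $\alpha<\infty$, the relevant models must change with $n$. Under (iii), Lemma \ref{lem:basic}(a) gives $P(x,\infty)=o(\bar F_*(x))$ for each fixed $P\in\cP$, because $\int_{(x,\infty)}\phi(dP/d\Pref)\,d\Pref\to0$ as $x\uparrow x_F$.
\end{itemize}
\end{remark}

If only attraction of the envelope is required, the admissible divergences are as follows.

\begin{theorem}\label{thm:pres}
Let $\phi$ be any divergence function and $\delta>0$.
\begin{itemize}
\item[(a)] Let $F\in\cD(G_\gamma)$ with $\gamma\ne0$. Then $F_*$ is in some domain of attraction if and only if $\phi$ is superlinear and $\psi\in\RV_\infty(1/\alpha)$ for some $\alpha\in(1,\infty]$. Its index is then $p\gamma$.
\item[(b)] $F_*$ is in some domain of attraction for every $F\in\cD(G_0)$ if and only if $\phi$ is superlinear and the following holds:
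\begin{equation}\label{eq:L}
\parbox{0.78\textwidth}{every sequence $t_k\to\infty$ has a subsequence along which $\psi(\lambda t_k)/\psi(t_k)\to\lambda^\sigma$ for all $\lambda>0$, where $\sigma\in[0,1)$ may depend on the subsequence.}
\end{equation}
In that case $F_*\in\cD(G_0)$ for every $F\in\cD(G_0)$.
\end{itemize}
\end{theorem}

\begin{example}
Let $\phi(z)=z^{3+\sin\log\log z}$ for large $z$. As a function of $x=\log z$, the exponent $z\phi'(z)/\phi(z)$ equals $3+\sin\log x+\cos\log x$. It oscillates between $3-\sqrt2$ and $3+\sqrt2$, and its derivative tends to $0$. So $\phi$ is eventually convex and \eqref{eq:L} holds, but $\psi$ is not regularly varying. This divergence preserves the Gumbel domain, while every Fr\'echet or Weibull reference is sent outside all domains of attraction. By Theorem \ref{thm:main}, the whole neighborhood has no nondegenerate limit for any $F$.
\end{example}

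\section{Robust value at risk and expected shortfall}\label{sec:risk}

For a law $P$, let $\VaR_{1-s}(P)=Q_P(s)$ and $\ES_{1-s}(P)=\int_0^1Q_P(st)\,dt$. The worst-case value at risk is $Q_{F_*}(s)$; see \cite[Section 5]{BHM}. If $F_*\in\cD(G_\xi)$ with $0<\xi<1$, the expected shortfall of $F_*$ is asymptotically $1/(1-\xi)$ times this value. The true worst case depends on the whole limit set.

\begin{proposition}\label{prop:ES}
Suppose that Theorem \ref{thm:main}\textup{(iii)} holds with $0<\xi<1$, and let $B$ be the beta function. Then
\[
\lim_{s\downarrow0}\frac{\sup_{P\in\cP}\ES_{1-s}(P)}{\sup_{P\in\cP}\VaR_{1-s}(P)}=
\begin{cases}
1, & \alpha=1,\\[2pt]
\dfrac1{1-\xi}\Big(\dfrac{1-\xi}{\xi}\Big)^{\xi}\big\{p\,B(p,\,p/\xi-p)\big\}^{\xi/p}, & 1<\alpha<\infty,\\[8pt]
1/(1-\xi), & \alpha=\infty .
\end{cases}
\]
\end{proposition}

\begin{example}
Take the R\'enyi divergence of order $2$ and $F\in\cD(G_{1/4})$, so that $\xi=1/2$. The limit is $2\cdot3^{-1/4}\approx1.52$, whereas the envelope suggests $2$. For the KL neighborhood of the standard normal law, again $\xi=1/2$. Here the worst-case value at risk and expected shortfall are both asymptotic to $\sqrt{2\delta/s}$.
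\end{example}

\section{Proofs of main results}\label{sec:proofs}

By Lemma \ref{lem:basic}(d), each of the attraction statements above fails when $\phi$ is not superlinear. We therefore assume from now on that $\phi$ is superlinear.

\subsection{The envelope, and proof of Corollary \ref{cor:renyi}}

\begin{lemma}\label{lem:index}
Let $\psi\in\RV_\infty(1/\alpha)$. Then $F_*\in\cD(G_\xi)$ if and only if \eqref{eq:cond} holds.
\end{lemma}

\begin{proof}
If $\alpha=1$, then $H(u)\sim\delta u\psi(1/u)$, and the claim follows from \eqref{eq:equiv} and (F2). If $\alpha>1$, then $H\in\RV_0(1/p)$ and $w\in\RV_0(p)$. For $F\in\cD(G_\gamma)$, local uniformity in (F2) gives
\[
\frac{Q(w(yv))-Q(w(v))}{a(w(v))}\longrightarrow q_\gamma(y^p)=p\,q_{p\gamma}(y)\qquad(v\downarrow0).
\]
So $F_*\in\cD(G_{p\gamma})$ by \eqref{eq:equiv}. The converse follows in the same way from $Q=(Q\circ w)\circ H$ and $q_\xi(y^{1/p})=q_{\xi/p}(y)/p$.
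\end{proof}

For a R\'enyi neighborhood of order $\alpha\in[1,\infty]$ we have $\psi\in\RV_\infty(1/\alpha)$, so Lemma \ref{lem:index} gives Corollary \ref{cor:renyi}(a). For $\alpha=1$ we have $\psi(t)\sim t/\log t$, and so $u\psi(1/u)\sim1/\log(1/u)$. The law with tail $\min\{1,1/\log(1/\bar F)\}$ has upper quantile function $V(1/u)$, and (F2) gives (b). For $\alpha<1$, $\phi$ is not superlinear, which gives (c). The last assertion of the corollary follows from Theorem \ref{thm:main}. \hfill$\Box$

\subsection{Reduction to a uniform reference}
Let $\cR$ be the neighborhood of the uniform law on $(0,1)$ with the same $\phi$ and $\delta$. Then $\cP$ is the image of $\cR$ under $Q$. Indeed, if $P\in\cP$ has density $L$, then $L\circ Q$ is the density of a law with the same divergence and with image $P$. Conversely, taking images does not increase the divergence, by the conditional Jensen inequality.

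We may thus take $X_i=Q(U_i)$, where the $U_i$ are independent with law $R\in\cR$. Put
\[
Y_n=nH\big(\min_{i\le n}U_i\big),\qquad N_{n,R}(y)=nR\big(0,w(y/n)\big].
\]
Then $N_{n,R}(y)\le y$ by Lemma \ref{lem:basic}(a), and
\begin{equation}\label{eq:Yn}
P_R(Y_n>y)=\big(1-N_{n,R}(y)/n\big)^n .
\end{equation}
The laws of $Y_n$ do not involve $F$. The next lemma therefore separates the role of the divergence from that of the reference model.

\begin{lemma}\label{lem:transfer}
If $F_*^n(a_nx+b_n)\to G_\xi(x)$, then for every $f\in C[-\infty,\infty]$,
\[
\sup_{R\in\cR}E_R\big|f(Z_n)-f(q_\xi(Y_n))\big|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
We have $Z_n=g_n(Y_n)$, where $g_n(y)=(Q(w(y/n))-b_n)/a_n$ is nonincreasing. By \eqref{eq:equiv} and (F1), $g_n\to q_\xi$ uniformly on each interval $[\eta,K]\subset(0,\infty)$. Also $P_R(Y_n\le\eta)\le\eta$. It remains to treat the event $\{Y_n>K\}$ for large $K$. On it, $Z_n\le g_n(K)$ and $q_\xi(Y_n)\le q_\xi(K)$.

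If $\xi\le0$, then $q_\xi(K)\to-\infty$ as $K\to\infty$, so both values of $f$ are close to $f(-\infty)$. If $\xi>0$, then $q_\xi(K)\downarrow-1/\xi$. For $x<-1/\xi$, (F3) gives $a_nx+b_n\to-\infty$, and hence
\[
\sup_RP_R(Z_n\le x)\le\sup_{P\in\cP}P(X_1\le a_nx+b_n)\le H\big(F(a_nx+b_n)\big)\longrightarrow0 .
\]
So outside an event of uniformly small probability, both values are close to $f(-1/\xi)$.
\end{proof}

\subsection{Convergence of the intensities}
For a partition $0=y_0<y_1<\dots<y_k$ and a function $N$, put
\[
m_j=N(y_j)-N(y_{j-1}),\qquad d_j=(y_j^p-y_{j-1}^p)^{1/p},
\]
with $d_j=y_j$ if $p=\infty$. For $p<\infty$, let $\mu_p$ be the measure with $\mu_p(0,y]=y^p$. Since $(p-1)(\alpha-1)=1$ for $1<\alpha<\infty$, we have for every $\alpha>1$ that
\begin{equation}\label{eq:mu}
N\in\cN_\alpha\iff dN=g\,d\mu_p\ \text{ with }\ \|g\|_{L^\alpha(\mu_p)}\le1 .
\end{equation}
The following is a version of F.~Riesz's classical criterion for a density to be in $L^\alpha$.

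\begin{lemma}\label{lem:riesz}
If $N\in\cN_\alpha$, then $\|(m_j/d_j)_j\|_{\ell^\alpha}\le1$ for every partition. Conversely, if this inequality holds for all partitions with $y_1,\dots,y_k$ in a dense set, then $N\in\cN_\alpha$.
\end{lemma}

\begin{proof}
For $\alpha=1$, the sums $\sum m_j/y_j$ are lower sums for $\int y^{-1}dN$, and the converse follows from Fatou's lemma. For $\alpha>1$, the first claim follows from \eqref{eq:mu} and H\"older's inequality on each interval. Conversely, a step function $f=\sum f_j\mathbf 1_{(y_{j-1},y_j]}$ satisfies
\[
\Big|\int f\,dN\Big|\le\|(f_jd_j)_j\|_{\ell^p}\,\|(m_j/d_j)_j\|_{\ell^\alpha}\le\|f\|_{L^p(\mu_p)} .
\]
By uniform approximation this extends to $f\in C_c(0,\infty)$, and duality gives \eqref{eq:mu}.
\end{proof}

Below, convergence of monotone functions means convergence at continuity points of the limit.

\begin{lemma}\label{lem:int}
Let $\psi\in\RV_\infty(1/\alpha)$.
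\begin{itemize}
\item[(a)] If $R_n\in\cR$, then every subsequence of $N_{n,R_n}$ has a further subsequence converging to an element of $\cN_{\alpha,c}$.
\item[(b)] Every $N\in\cN_{\alpha,c}$ is the limit of $N_{n,R_n}$ for some $R_n\in\cR$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a partition. Let $J_{n,j}=(w(y_{j-1}/n),w(y_j/n)]$, and let $\Delta_{n,j}\to0$ be its length. Since $H(u)/u\to z_+$,
\begin{equation}\label{eq:len}
n\Delta_{n,j}\longrightarrow(y_j-y_{j-1})/z_+ .
\end{equation}
We claim that for every $\lambda>0$,
\begin{equation}\label{eq:key}
n\Delta_{n,j}\,\psi(\lambda\delta/\Delta_{n,j})\longrightarrow\lambda^{1/\alpha}d_j .
\end{equation}
By regular variation it suffices to take $\lambda=1$, when the left side is $y_jH(\Delta_{n,j})/H(w(y_j/n))$. If $\alpha>1$, then $\Delta_{n,j}/w(y_j/n)\to1-(y_{j-1}/y_j)^p$ and $H\in\RV_0(1/p)$, which gives \eqref{eq:key}. If $\alpha=1$, then $H$ is slowly varying. This forces $w(y_{j-1}/n)/w(y_j/n)\to0$, because the ratio of the values of $H$ at these two points is $y_{j-1}/y_j<1$. Thus $\Delta_{n,j}\sim w(y_j/n)$, and \eqref{eq:key} holds again.

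(a) Since $N_{n,R_n}(y)\le y$, Helly's theorem gives a subsequential limit $N$ with $N(y)\le y$. Take a partition by continuity points of $N$, and let $L_n$ be the density of $R_n$. Along a further subsequence,
\[
\delta^{-1}\int_{J_{n,j}}\phi(L_n(u))\,du\to\lambda_j,\qquad\text{with}\quad\sum_j\lambda_j\le1 .
\]
Lemma \ref{lem:basic}(a) and \eqref{eq:key} give $m_j\le\lambda^{1/\alpha}d_j$ for every $\lambda>\lambda_j$. Hence $\|(m_j/d_j)\|_{\ell^\alpha}\le1$, and $N\in\cN_\alpha$ by Lemma \ref{lem:riesz}. Finally, $L_n\ge z_-$ almost everywhere, so \eqref{eq:len} gives $m_j\ge c(y_j-y_{j-1})$.

(b) Fix $N\in\cN_{\alpha,c}$, a partition, and $\eps\in(0,1)$. We define a density that is constant on each $J_{n,j}$.

Suppose first that $z_+=\infty$. By Lemma \ref{lem:riesz}, there are $\lambda_j>0$ with $\sum\lambda_j<1$ and $(1-\eps)m_j<\lambda_j^{1/\alpha}d_j$. On $J_{n,j}$, set
\[
L_n=\max\{1,\ (1-\eps)m_j/(n\Delta_{n,j})\}.
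\]
By \eqref{eq:key}, for large $n$ we have $1\le L_n\le\psi(\lambda_j\delta/\Delta_{n,j})$, so $\int_{J_{n,j}}\phi(L_n)\le\lambda_j\delta$. By \eqref{eq:len}, $n\int_{J_{n,j}}L_n\to(1-\eps)m_j$.

Suppose next that $z_+<\infty$. Then $\alpha=\infty$, $d_j=y_j-y_{j-1}$, and $z_+m_j/d_j\in[z_-,z_+]$. On $J_{n,j}$, set
\[
L_n=(1-\eps)z_+m_j/d_j+\eps\in(z_-,z_+).
\]
Then $\int_{J_{n,j}}\phi(L_n)\to0$ and $n\int_{J_{n,j}}L_n\to(1-\eps)m_j+\eps d_j/z_+$.

In both cases, Lemma \ref{lem:basic}(b) extends $L_n$ to the density of a member of $\cR$ for large $n$. Apply this to the partition $y_j=j2^{-i}$, $0\le j\le i2^i$, with $\eps$ small. We obtain an increasing sequence $n_i$ such that, for each $n\ge n_i$, some $R\in\cR$ satisfies $\max_j|N_{n,R}(y_j)-N(y_j)|\le1/i$. Use this $R$ as $R_n$ for $n_i\le n<n_{i+1}$. Then $N_{n,R_n}\to N$ at all dyadic rationals, and hence at all continuity points.
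\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\subsubsection*{(iii) implies (ii)}
By Lemma \ref{lem:index}, $F_*\in\cD(G_\xi)$. Take any constants with $F_*^n(a_nx+b_n)\to G_\xi(x)$. If $N_{n,R_n}\to N$ along a subsequence, then $Y_n\Rightarrow Y_N$ in $[0,\infty]$ by \eqref{eq:Yn}, and $Z_n\Rightarrow q_\xi(Y_N)$ by Lemma \ref{lem:transfer}. So, by Lemma \ref{lem:int}, every limit point of a sequence chosen from the sets $\cK_n$ lies in $\cK(\alpha,\xi,c)$, and every element of $\cK(\alpha,\xi,c)$ is the limit of such a sequence. In a compact metric space this is Hausdorff convergence. This also proves the last assertion of the theorem.

\subsubsection*{(ii) implies (i)}
The map $G\mapsto\int f\,dG$ is uniformly continuous on the compact space of laws on $[-\infty,\infty]$.

\subsubsection*{(i) implies (iii)}
By nondegeneracy and (F1), we may assume that $F_*^n(a_nx+b_n)\to G_\xi(x)$. By Lemma \ref{lem:index}, it suffices to prove that $\psi$ is regularly varying; its index is then in $[0,1]$ by concavity. A bounded $\psi$ is slowly varying, so assume $z_+=\infty$.

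The idea is that worst-case probabilities of intervals reveal how $H$ combines two disjoint events. This is in the spirit of Bohnenblust's characterization of $\ell^p$ norms \cite{Boh}, although we do not use that result.

\emph{Step 1: probabilities of intervals.} The map $q_\xi$ is a homeomorphism of $(0,\infty)$ onto an open interval. So (i) and Lemma \ref{lem:transfer} show that
\begin{equation}\label{eq:conv}
\sup_{R\in\cR}E_Rf(Y_n)\ \text{ converges for every }f\in C_c(0,\infty).
\end{equation}
For $0<s<y$, put $J=(w(s/n),w(y/n)]$ and $D_n(s,y)=nH(|J|)\le y$. We claim that
\begin{equation}\label{eq:interval}
\sup_{R\in\cR}P_R(s<Y_n\le y)=1-e^{-D_n(s,y)}+o(1).
\end{equation}
The event requires some $U_i$ to fall in $J$, and $R(J)\le H(|J|)$. This gives the upper bound. For the lower bound, apply Lemma \ref{lem:basic}(b) to the density equal to $1$ on $(0,w(s/n)]$ and to $\psi((1-\eps)\delta/|J|)$ on $J$. The resulting $R$ satisfies
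\[
P_R(Y_n\le s)\le nw(s/n)\to0,\qquad P_R(Y_n\le y)\ge1-e^{-nR(J)}\ge1-e^{-(1-\eps)D_n(s,y)} .
\]
Since $\eps$ is arbitrary, \eqref{eq:interval} follows.

\emph{Step 2: an addition law converges.} For $s,t\ge0$, define
\[
S_n(s,t)=nH\big(w(s/n)+w(t/n)\big).
\]
This function is nondecreasing in each variable, with $S_n(0,0)=0$ and $S_n(s,t)\ge s$. By concavity of $H$, it is $1$-Lipschitz in each variable. So the sequence $S_n$ is relatively compact for locally uniform convergence. Moreover, for $y>s$, the differences $S_n(s,t)-y$ and $t-D_n(s,y)$ have the same sign.

Suppose that two subsequential limits satisfy $S(s,t)<y<S'(s,t)$ for some $s,t>0$ and some $y$. Choose $\eta\in(0,s)$ so that
\[
S(s+\eta,t+\eta)<y-\eta,\qquad S'(s-\eta,t)>y+\eta .
\]
Eventually $D_n(s+\eta,y-\eta)>t+\eta$ along the first subsequence, and $D_n(s-\eta,y+\eta)<t$ along the second. Take $f\in C_c(0,\infty)$ with $\mathbf 1_{(s+\eta,y-\eta]}\le f\le\mathbf 1_{(s-\eta,y+\eta]}$. By \eqref{eq:interval}, the limit in \eqref{eq:conv} is at least $1-e^{-t-\eta}$ and at most $1-e^{-t}$. This is impossible. Hence $S_n$ converges locally uniformly.

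\emph{Step 3: regular variation.} For integers $k\ge1$, put $h_n(k)=nH(kw(1/n))\in[1,k]$. Then $h_n(1)=1$ and $h_n(k+1)=S_n(h_n(k),1)$. By induction, $h_n(k)$ converges for each $k$. If $1/(n+1)<H(u)\le1/n$, then
\[
\frac n{n+1}\,h_{n+1}(k)\le\frac{H(ku)}{H(u)}\le\frac{n+1}n\,h_n(k).
\]
So $H(\lambda u)/H(u)$ has a finite positive limit as $u\downarrow0$ for every positive integer $\lambda$, and therefore for every positive rational $\lambda$. This limit is multiplicative and nondecreasing in $\lambda$, so it equals $\lambda^\beta$ for some $\beta$. By monotonicity, the convergence extends to all $\lambda>0$. Thus $H\in\RV_0(\beta)$ and $\psi\in\RV_\infty(1-\beta)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:pres}}
\subsubsection*{Part (a)}
Sufficiency and the value of the index follow from Lemma \ref{lem:index}. Conversely, let $F_*\in\cD(G_\xi)$. Put $T=Q$ if $\gamma>0$, and $T=1/(x_F-Q)$ if $\gamma<0$. Then $T$ is nonincreasing. By (F3) and \eqref{eq:equiv},
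\[
T\in\RV_0(-|\gamma|),\qquad T\circ w\in\RV_0(-|\xi|).
\]
Set $p=|\xi/\gamma|$. If $w(yv)/w(v)\ge k>y^p$ along a sequence $v\downarrow0$, then $T(w(yv))/T(w(v))$ has upper limit at most $k^{-|\gamma|}<y^{-|\xi|}$ along it, a contradiction. The case $w(yv)/w(v)\le k<y^p$ is excluded in the same way. Thus $w\in\RV_0(p)$. Convexity gives $w(2v)\ge2w(v)$, so $1\le p<\infty$. Hence $H\in\RV_0(1/p)$ and $\psi\in\RV_\infty(1-1/p)$.

\subsubsection*{Part (b)}
Put $V(r)=Q(e^{-r})$ and $\kappa(s)=-\log w(e^{-s})$. Let $\ell(s)=\kappa(s+1)-\kappa(s)$, which is at least $1$ by convexity of $w$. In these variables, (F2) says that $F\in\cD(G_\xi)$ if and only if
\begin{equation}\label{eq:logscale}
\frac{V(r+x)-V(r)}{V(r+1)-V(r)}\longrightarrow\frac{e^{\xi x}-1}{e^\xi-1}\qquad(r\to\infty)
\end{equation}
for all real $x$, where the limit is $x$ if $\xi=0$. In particular, the ratio of consecutive unit increments of $V$ then tends to $e^\xi$. By \eqref{eq:equiv}, the criterion for $F_*$ is \eqref{eq:logscale} with $V\circ\kappa$ in place of $V$.

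The inverse of $\kappa$ is $r\mapsto r-\log\psi(\delta e^r)$. Taking inverses of the increment functions shows that \eqref{eq:L} is equivalent to the following, with $m=1/(1-\sigma)$:
\begin{equation}\label{eq:L2}
\parbox{0.85\textwidth}{every sequence $s_k\to\infty$ has a subsequence along which $\kappa(s_k+x)-\kappa(s_k)\to mx$ for all $x$, for some $m\in[1,\infty)$.}
\end{equation}

Assume \eqref{eq:L2} and $F\in\cD(G_0)$. Along such a subsequence, local uniformity in \eqref{eq:logscale} shows that the ratio for $V\circ\kappa$ tends to $mx/m=x$. Hence $F_*\in\cD(G_0)$.

Conversely, assume that $F_*$ is attracted for every $F\in\cD(G_0)$. The exponential law has $V(r)=r$, so $\kappa$ itself satisfies \eqref{eq:logscale} for some $\xi$. In particular, $\ell(s+1)/\ell(s)\to e^\xi$. If $\ell$ is bounded on $[0,\infty)$, then $\xi=0$ because $\ell\ge1$. Passing to a subsequence on which $\ell(s_k)$ converges then gives \eqref{eq:L2}.

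Suppose that $\ell$ is unbounded. Choose $s_k$ with $\kappa(s_1)>0$, $s_{k+1}>s_k+3$ and $\ell(s_k)\to\infty$. Define a function $v$ that equals $1$ outside the intervals $[\kappa(s_k),\kappa(s_k+1)]$. On each of these intervals, let $v$ rise linearly to $3$ at the midpoint and return linearly to $1$. Its slopes $\pm4/\ell(s_k)$ tend to $0$, so $V(r)=\int_0^rv$ satisfies \eqref{eq:logscale} with index $0$. Thus $V$ defines a law $F\in\cD(G_0)$.

The mean of $v$ over each of the intervals is $2$. So the ratio of consecutive unit increments of $V\circ\kappa$, started at $s_k$ and at $s_k+1$ respectively, is
\[
\frac{\ell(s_k+1)}{2\,\ell(s_k)}\to\frac{e^\xi}2\qquad\text{and}\qquad\frac{\ell(s_k+2)}{\ell(s_k+1)}\to e^\xi .
\]
Hence this $F_*$ is in no domain of attraction, a contradiction. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop:ES}}
Put $v_n=Q_{F_*}(1/n)$. Both suprema in the proposition are monotone in $s$, and $v_{n+1}/v_n\to1$, so it suffices to take $s=1/n$.

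Let $P_n$ be the image of $R_n\in\cR$, and suppose that $N_{n,R_n}\to N$ along a subsequence. By (F3) and Lemma \ref{lem:basic}(c), $nH(\bar F(v_nx))\to x^{-1/\xi}$. Hence, for all but countably many $x>0$,
\[
nP_n(v_nx,\infty)=N_{n,R_n}\big(nH(\bar F(v_nx))\big)\longrightarrow N(x^{-1/\xi}).
\]
By Lemma \ref{lem:basic}(a), the medians of the laws in $\cP$ are bounded below by a constant $-K$. With Potter's bound \cite[Proposition B.1.9]{dHF}, this gives, for large $n$ and all $t\in(0,1)$,
\[
-K\le Q_{P_n}(t/n)\le Q_{F_*}(t/n)\le2v_nt^{-(1+\xi)/2}.
\]
Let $N^\leftarrow(t)=\inf\{y:N(y)>t\}\in(0,\infty]$. Inverting the tail convergence gives $Q_{P_n}(t/n)/v_n\to N^\leftarrow(t)^{-\xi}$ for almost every $t$. By dominated convergence,
\[
\ES_{1-1/n}(P_n)/v_n\longrightarrow I(N):=\int_0^1N^\leftarrow(t)^{-\xi}\,dt .
\]
By Lemma \ref{lem:int}, the required limit is therefore $\sup\{I(N):N\in\cN_{\alpha,c}\}$.

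For $\alpha=\infty$, we have $N(y)\le y$, so the supremum is $1/(1-\xi)$, attained at $N(y)=y$. For $\alpha=1$, Jensen's inequality gives $I(N)\le(\int y^{-1}dN)^\xi\le1$, with equality when $dN$ is the unit mass at $1$.

Let $1<\alpha<\infty$, so that $c=0$. For $\tau>0$, scaling and the substitution $z=y^\xi$ give
\[
\Phi(\tau):=\|(y^{-\xi}-\tau)_+\|_{L^p(\mu_p)}=C\tau^{1-1/\xi},\qquad C^p=pB(p,p/\xi-p).
\]
By \eqref{eq:mu} and H\"older's inequality,
\[
I(N)\le\tau+\int(y^{-\xi}-\tau)_+\,dN(y)\le\tau+\Phi(\tau).
\]
Choose $\tau=(C(1-\xi)/\xi)^\xi$. Then $\Phi'(\tau)=-1$, and the bound equals $\tau/(1-\xi)$, which is the stated constant. To see that it is attained, take $dN=g\,d\mu_p$ with $g=((y^{-\xi}-\tau)_+/\Phi(\tau))^{p-1}$. Then $\|g\|_{L^\alpha(\mu_p)}=1$ and $N(\infty)=-\Phi'(\tau)=1$. Hence $I(N)=\int y^{-\xi}dN=\tau+\Phi(\tau)$. \hfill$\Box$

\end{document}
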